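# A short proof of the structure theorem for LCK manifolds of algebraic codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ornea, Verbitsky and Vuletescu showed that a compact non-Kähler LCK manifold of algebraic codimension one has an alteration which is a modification of a principal elliptic bundle over a projective manifold. We give a short proof that needs no description of the singular fibres and no classification of surfaces. The map to the bundle is given by a single meromorphic function on an infinite cyclic cover. The proof applies to every elliptic fibration over a projective base on which some class in $H^1$ restricts nontrivially to a smooth fibre.

## 1. Introduction

All manifolds are complex and connected. An *alteration* is a proper, surjective, generically finite holomorphic map, and a *modification* is a bimeromorphic alteration. A Hermitian form $\omega$ is *locally conformally Kähler* (LCK) if $d\omega=\theta\wedge\omega$ for a closed real 1-form $\theta$, called the *Lee form*. The algebraic dimension $a(M)$ of a compact manifold $M$ is the transcendence degree of its field of meromorphic functions.

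**Theorem A** (the Main Theorem of [OVV]). *Let $M$ be a compact non-Kähler LCK manifold with $a(M)=\dim M-1$. Then there is an alteration $X\to M$, with $X$ smooth, such that $X$ is a modification of a principal elliptic bundle over a projective manifold.*

### Previous work

For surfaces, the theorem follows from Kodaira's theory and the work of Brînzănescu [Br]. Angella, Parton and Vuletescu [APV] treated threefolds under additional assumptions, including the Strong Factorization Conjecture and the existence of a suitable minimal model.

The only proof of the general case known to me is that of Ornea, Verbitsky and Vuletescu [OVV]. After flattening the algebraic reduction, it has four stages:

1. The fibres are made reduced by a Kawamata covering.
2. All fibres are determined by slicing. This uses Cohen–Macaulay arguments, a version of Vaisman's theorem, and the structure of non-Kähler elliptic surfaces.
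3. The total space is made smooth, while the map is kept flat, by induction on a "defect".
4. The rational curves in the fibres are contracted locally over the base, and the results are glued.

### What is new

The proof below uses none of these four stages. It shares with [OVV] the algebraic reduction, Hironaka's resolution and flattening theorems, and an argument on the areas of the fibres, which we give in full. It also proves a more general statement, with no metric hypothesis and with an explicit bundle.

By an *elliptic fibration* we mean a surjective holomorphic map $f\colon Y\to B$, from a compact manifold to a normal projective variety, with the following property: over some smooth dense Zariski open set $B^\circ\subset B$, the map $f$ is a submersion whose fibres $F_b$ are connected curves of genus one. We write $Y^\circ=f^{-1}(B^\circ)$.

For a line bundle $N$ on a manifold $S$, let $N^\times$ be the complement of the zero section. If $0<|q|<1$, then $N^\times/q^{\mathbb Z}\to S$ is a principal bundle under the elliptic curve $\mathbb C^*/q^{\mathbb Z}$.

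**Theorem B.** *Let $f\colon Y\to B$ be an elliptic fibration such that the restriction $H^1(Y,\mathbb R)\to H^1(F_b,\mathbb R)$ is nonzero for some $b\in B^\circ$. Then there is a number $q$ with $0<|q|<1$ such that $F_b\cong\mathbb C^*/q^{\mathbb Z}$ for all $b\in B^\circ$. Moreover, there are a projective manifold $S$, a line bundle $N$ on $S$, a compact manifold $X$, an alteration $X\to Y$ and a modification $X\to N^\times/q^{\mathbb Z}$.*

Here is the idea. A class in $H^1(Y,\mathbb Z)$ unwraps the smooth fibres into copies of $\mathbb C^*$. Because $B$ is projective, there is one meromorphic function $w$ on the cover that is a coordinate on the general such copy. After a base change, the divisor of $w$ is the pull-back of a divisor $\Delta$ on the base. Then $w$ itself is the required map to $\mathcal O(-\Delta)^\times/q^{\mathbb Z}$.

### Results used

Besides textbook facts, such as Ehresmann's theorem, Stein factorization and the holomorphy of periods, we use resolution of singularities [H1, BM] and the following three classical results.

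* **Algebraic reduction** (Kawai; see [U, §3 and Theorem 12.4]). If $M$ is a compact manifold with $a(M)=\dim M-1$, there are a modification $Y\to M$ and an elliptic fibration $Y\to B$.

* **Direct images** (Grauert [G], Serre [S]). Let $f\colon Y\to B$ be a proper holomorphic map to a projective variety, and let $L$ be a line bundle on $Y$. Then $f_*L$ is coherent, so $f_*L\otimes\mathcal O_B(\ell)$ is globally generated for $\ell\gg0$. On a smooth open set over which $f$ is a submersion and $h^0(f^{-1}(b),L)$ is constant, $f_*L$ is locally free of that rank.

* **Flattening** (Hironaka [H2]). Let $Y\to B$ be a surjective holomorphic map from a compact manifold to a projective variety. Then there is a projective birational morphism $T\to B$ such that the strict transform of $Y$ in $Y\times_BT$ is flat over $T$. We use only the consequence that its fibres all have the same dimension.

## 2. Theorem B implies Theorem A

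Let $M$ be as in Theorem A. Take an algebraic reduction, consisting of a modification $\mu\colon Y\to M$ and an elliptic fibration $f\colon Y\to B$. The next lemma is our only use of the metric. It is a variant of the "lemma on fibrations" of [OPV, APV], and the idea of integrating over the fibres comes from there.

**Lemma 1.** *The form $\mu^*\theta$ is not exact on some fibre $F_b$ with $b\in B^\circ$.*

*Proof.* Suppose it is exact on all these fibres. Let $U\subset B^\circ$ be a small ball. Then $f^{-1}(U)$ is diffeomorphic to $F_b\times U$, so $\mu^*\theta=du$ on $f^{-1}(U)$ for some real function $u$. The form $e^{-u}\mu^*\omega$ is closed, so the area
$$\int_{F_b}e^{-u}\mu^*\omega$$
does not depend on $b\in U$. This area is positive, because $\mu^*\omega$ is semipositive on $Y$ and positive on a dense open set. Add a constant to $u$ so that the area equals $1$.

This normalization determines $u$ uniquely on each fibre. The local functions $u$ therefore glue to a primitive of $\mu^*\theta$ on $Y^\circ$. Hence $\theta$ is exact outside a proper analytic subset of $M$. Every loop in $M$ can be moved off this subset, so all periods of $\theta$ vanish and $\theta=dv$ on $M$. Then $e^{-v}\omega$ is a Kähler form on $M$, a contradiction. ∎

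Thus Theorem B applies to $f$, and the composition $X\to Y\to M$ is the alteration required in Theorem A. The first assertion of Theorem B also gives the isotriviality theorem of [OVV].

## 3. Descending a divisor

The next lemma is a version of a standard argument, going back to Zariski's lemma on the components of a fibre.

**Lemma 2.** *Let $f\colon Y\to B$ be an elliptic fibration. Let $D$ be a divisor on $Y$, disjoint from $Y^\circ$, such that $\mathcal O(D)$ has degree zero on every irreducible compact curve in $Y$. Then there are a projective manifold $S$, a divisor $\Delta$ on $S$, a compact manifold $X$ and a commutative diagram*
$$\begin{array}{ccc} X&\xrightarrow{\ p\ }&Y\\ {\scriptstyle g}\downarrow\ \ &&\ \ \downarrow{\scriptstyle f}\\ S&\xrightarrow{\ r\ }&B\end{array}$$
*such that $p$ and $r$ are alterations, $X$ coincides with $Y\times_BS$ over $S^\circ=r^{-1}(B^\circ)$, and $p^*D=g^*\Delta$.*

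*Proof.* Flatten $f$, resolve the base, and normalize the total space. We obtain a birational morphism $T\to B$, with $T$ a projective manifold, and a map $h\colon Z\to T$ with one-dimensional fibres. Here $Z$ is the normalization of the closure of $Y^\circ\times_BT$ in $Y\times_BT$. The general fibre of $h$ is connected and $T$ is normal, so all fibres are connected by Stein factorization.

Let $D_Z$ be the pull-back of $D$ to $Z$. Since the fibres are curves, a prime divisor of $Z$ that does not dominate $T$ maps onto a prime divisor of $T$. Let $\Gamma_i$ be the distinct images of the components of $D_Z$, and write
$$h^*\Gamma_i=\sum_j m_{ij}D_{ij},\qquad D_Z=\sum_{i,j}d_{ij}D_{ij},$$
where the $D_{ij}$ are prime, $h(D_{ij})=\Gamma_i$, $m_{ij}>0$ and $d_{ij}\in\mathbb Z$. Put $c_i=\min_j d_{ij}/m_{ij}$, choose an integer $m\ge1$ such that all $mc_i$ are integers, and set
$$G=\sum_i mc_i\,\Gamma_i,\qquad R=mD_Z-h^*G .$$
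The divisor $R$ is Cartier and has nonnegative coefficients. For each $i$, at least one $D_{ij}$ has coefficient zero in $R$.

We claim that $R=0$. As $Z$ is normal, $R$ is the zero divisor of a holomorphic section of $\mathcal O(R)$. This bundle has degree zero on each irreducible component of a fibre of $h$, so on such a component the section vanishes either identically or nowhere. The fibres are connected, so the support of $R$ is a union of fibres. If it contained some $D_{ij}$, it would therefore contain all of $h^{-1}(\Gamma_i)$, contrary to the choice of $c_i$. This proves the claim, and so $mD_Z=h^*G$.

It remains to divide $G$ by $m$. Cover $T$ by finitely many Zariski open sets, on each of which $G$ is the divisor of a rational function. Normalize $T$ in a finite extension of $\mathbb C(T)$ containing an $m$-th root of each of these functions, and let $S$ be a projective resolution of the result. The pull-back of $G$ to $S$ is then $m\Delta$ for an integral divisor $\Delta$.

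Over $S^\circ$, the space $Z\times_TS$ is the connected manifold $Y^\circ\times_BS$. Let $X$ be a resolution of the closure of this manifold in $Z\times_TS$, chosen to be an isomorphism over the smooth locus. The map $p\colon X\to Y$ is surjective and $\dim X=\dim Y$, so $p$ is an alteration. Pulling back $mD_Z=h^*G$ to $X$ gives $m\,p^*D=m\,g^*\Delta$. This is an equality of divisors, so $p^*D=g^*\Delta$. ∎

## 4. Proof of Theorem B

### Step 1. A cyclic cover that unwraps the fibres

Integral classes span $H^1(Y,\mathbb R)$. Hence there is a homomorphism $\alpha\colon\pi_1(Y)\to\mathbb Z$ with $\alpha(\pi_1(F_b))=k\mathbb Z$ for some $k\geq1$. By Ehresmann's theorem, $k$ does not depend on $b\in B^\circ$.

We may assume that $k=1$. Indeed, let $Y_1\to Y$ be the finite unramified cover with fundamental group $\alpha^{-1}(k\mathbb Z)$, and let $Y_1\to B_1\to B$ be the Stein factorization. The space $B_1$ is normal and finite over $B$, hence projective. For each small ball $U\subset B^\circ$, the cover $Y_1\to Y$ is trivial over $f^{-1}(U)$. Thus $Y_1\to B_1$ is an elliptic fibration whose fibres over the preimage of $B^\circ$ are copies of the $F_b$. Since $Y_1\to Y$ is an alteration, we may replace $(Y,B,\alpha)$ by $(Y_1,B_1,\alpha/k)$.

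Let $\widehat Y\to Y$ be the infinite cyclic cover defined by $\alpha$, and let $\gamma$ be the deck transformation corresponding to $1\in\mathbb Z$. Since $k=1$, the preimage $\widehat F_b$ of $F_b$ is connected for each $b\in B^\circ$.

### Step 2. The modulus is constant

For $b\in B^\circ$, choose a basis $\delta,\varepsilon$ of $H_1(F_b,\mathbb Z)$ with
$$\alpha(\delta)=0,\qquad\alpha(\varepsilon)=1,\qquad\delta\cdot\varepsilon=1 .$$
These conditions determine $\delta$, and they determine $\varepsilon$ up to adding a multiple of $\delta$. Let $\eta_b$ be the holomorphic 1-form on $F_b$ with $\int_\delta\eta_b=1$. The period $\tau(b)=\int_\varepsilon\eta_b$ has positive imaginary part, is well defined modulo $\mathbb Z$, and is locally a holomorphic function of $b$.

Therefore $q=e^{2\pi i\tau}$ is a single-valued holomorphic function on $B^\circ$ with $0<|q|<1$. By Riemann's extension theorem it extends to the compact normal variety $B$, so it is constant.

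The function $z_b=\exp\left(2\pi i\int\eta_b\right)$, defined up to a constant factor, is an isomorphism
$$z_b\colon\widehat F_b\xrightarrow{\ \sim\ }\mathbb C^*\qquad\text{with}\qquad z_b\circ\gamma=q\,z_b. \tag{1}$$
In particular, $F_b\cong\mathbb C^*/q^{\mathbb Z}$ for every $b\in B^\circ$.

### Step 3. One coordinate for all general fibres

Let $L$ be the line bundle on $Y$ whose local sections are the holomorphic functions $\psi$ on $\gamma$-invariant open subsets of $\widehat Y$ that satisfy $\psi\circ\gamma=q\psi$. It has constant transition functions, so it has degree zero on every irreducible compact curve. By (1), $z_b$ is a nowhere vanishing section of $L|_{F_b}$. Hence
$$H^0(F_b,L)=\mathbb C\,z_b\qquad\text{for all }b\in B^\circ. \tag{2}$$

It follows that the coherent sheaf $f_*L$ has rank one on $B^\circ$. So $L\otimes f^*\mathcal O_B(\ell)$ has a nonzero section for $\ell\gg0$. Dividing it by the pull-back of a nonzero section of $\mathcal O_B(\ell)$, we get a nonzero meromorphic section $w$ of $L$ that is holomorphic outside $f^{-1}(H)$, for some hypersurface $H\subset B$. Let $D$ be the divisor of $w$, so that $\mathcal O(D)\cong L$.

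Choose a point of $Y^\circ\setminus f^{-1}(H)$ at which $w\neq0$. By (2), $w$ has no zero on the fibre through this point. Hence $f(\operatorname{supp}D)$ is a proper subvariety of $B$, and we remove it from $B^\circ$. Now $D$ is disjoint from $Y^\circ$.

Regard $w$ as a meromorphic function on $\widehat Y$. By (2), it restricts to a nonzero multiple of $z_b$ for each $b\in B^\circ$. Thus
$$w\circ\gamma=q\,w,\qquad\text{and}\qquad w\colon\widehat F_b\xrightarrow{\ \sim\ }\mathbb C^*\quad\text{for all }b\in B^\circ. \tag{3}$$

### Step 4. The map to the principal bundle

Apply Lemma 2 to $D$. We obtain an alteration $p\colon X\to Y$, a map $g\colon X\to S$ and a divisor $\Delta$ with $p^*D=g^*\Delta$. Put $N=\mathcal O_S(-\Delta)$, and let $\sigma$ be a meromorphic section of $N$ with divisor $-\Delta$.

On the cover $\widehat X=X\times_Y\widehat Y$, consider the meromorphic section
$$\Phi=p^*w\cdot g^*\sigma$$
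of the pull-back of $N$. Its divisor is the pull-back of $p^*D-g^*\Delta=0$, so it is holomorphic and nowhere zero. In other words, $\Phi$ is a holomorphic map $\widehat X\to N^\times$ over $S$. Since $\Phi\circ\gamma=q\,\Phi$, it descends to a holomorphic map over $S$,
$$\varphi\colon X\longrightarrow P=N^\times/q^{\mathbb Z}.$$

Let $s\in S^\circ\setminus\operatorname{supp}\Delta$. The fibre of $\widehat X$ over $s$ is $\widehat F_{r(s)}$, and on it $\Phi=w\cdot\sigma(s)$. By (3), this is an equivariant isomorphism onto $N_s^\times$. So $\varphi$ maps the fibre $X_s$ isomorphically onto $P_s$.

Hence $\varphi$ is bijective, and therefore biholomorphic, over the dense Zariski open set $S^\circ\setminus\operatorname{supp}\Delta$. As $X$ is compact, $\varphi$ is proper and its dense image is all of $P$. Thus $\varphi$ is a modification. This proves Theorem B, and with it Theorem A. ∎

## 5. An example

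Let $0<|q|<1$, and let $Y$ be the Hopf surface obtained as the quotient of $\mathbb C^2\setminus\{0\}$ by $\gamma(z_1,z_2)=(q^3z_1,q^2z_2)$. It is fibred over $\mathbb P^1$ by $f=z_1^2/z_2^3$.

One can take $w=z_1/z_2$. Its divisor satisfies $6D=f^*(3[0]-2[\infty])$. After the base change $s\mapsto s^6$ we get $\Delta=3[0]-2[\infty]$, so $N\cong\mathcal O(-1)$ and $P$ is the standard Hopf surface $(\mathbb C^2\setminus\{0\})/q^{\mathbb Z}$. Here one can take $X=P$, with the alteration $(x,y)\mapsto(x^3,y^2)$. The two multiple fibres of $f$ enter the proof only through the denominators of the numbers $c_i=\tfrac12,-\tfrac13$ in Lemma 2.
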